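\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\smod}{\underline{mod}}
\DeclareMathOperator{\per}{per}
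\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Galois coverings of derived categories]{Galois coverings of derived
categories\\ beyond radical squared zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derived categories; Galois covering; push-down; hereditary
categories; representations of a quiver; Auslander-Reiten quiver.}
\subjclass[2020]{16E35, 16G20, 16G70, 18G80}

\begin{abstract}
Let $R\to\La$ be a connected Galois covering of locally bounded categories over
a field, with a non-trivial torsion-free group $G$. We prove that it induces a
Galois covering of bounded derived categories if and only if $G$ is infinite
cyclic and $D^b(\md R)$ is the bounded derived category of a hereditary category
which a generator of $G$ carries to a non-zero shift of itself. If $\La$ is an
elementary finite dimensional algebra, this hereditary category can be taken to
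consist of the finitely co-presented representations of a strongly locally
finite quiver, and the covering extends to unbounded complexes of arbitrary
modules. This determines the exact range of the description obtained by
Bautista and Liu for algebras with radical squared zero.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an arbitrary field $k$. Covering theory studies an algebra $\La$
through a locally bounded category $R$ with $\La=R/G$; see \cite{BG,Ga}. The
push-down $F:D^b(\md R)\to D^b(\md\La)$ always computes the morphisms between
the objects of its image, but it describes all of $D^b(\md\La)$ only when it is
dense. Bautista and Liu proved density for the minimal gradable covering of an
elementary category with radical squared zero \cite[(7.10)]{BL1}. They then
identified the covering category with $D^b(\rep^-\tilde Q^{\rm op})$ for a
gradable quiver $\tilde Q$, did the same for finitely supported modules, and
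deduced the shapes of the Auslander-Reiten components; see
\cite[(4.10), (4.11), Section 5]{BL2} and compare \cite{BD}. Yang \cite{Ya}
extended the description to graded algebras with radical squared zero, regarded
as dg algebras, and graded gentle one-cycle algebras are treated in \cite{KaY}.
For a general finite dimensional Koszul algebra, Bouhada \cite{Bo} recovers
$D^b(\md\La)$ as the triangulated hull of an orbit category. By Keller's theorem
\cite{K2}, no hull is needed in suitable hereditary situations. The necessity of
heredity was conjectured for cluster categories in \cite{AO}, and proved for the
periodic orbit categories of some classes of algebras in \cite{St}. We know of
no earlier characterization of the coverings for which $F$ is dense.

Our purpose is to give one, with no assumption on the radical or on the field.
Let $R$ be connected and let $G\ne1$ be torsion-free. We shall prove that
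\emph{$F$ is a Galois covering if and only if $G$ has a generator $g$ such that
$D^b(\md R)\simeq D^b(\cH)$, where $\cH$ is hereditary and $g\cH=\cH[r]$ for
some $r\ge1$}; see (\ref{main1}). The hard part is the necessity. If $R$ is not
derived equivalent to a hereditary category, we produce indecomposable complexes
with controlled ends; see (\ref{link}). We then glue them into a periodic
complex, which descends to a complex outside the image of $F$.

Suppose further that $\La$ is an elementary finite dimensional algebra. We shall
show that \emph{one can always take $\cH=\rep^-\Delta$ for a strongly locally
finite quiver $\Delta$}. The same quiver yields Galois coverings of
$D^b(\Mod\La)$ and of the unbounded derived category $D(\Mod\La)$; see
(\ref{main2}). Thus the description of Bautista and Liu holds as soon as every
perfect complex lifts to $R$. Moreover, $\La$ is then derived equivalent to a
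graded algebra with radical squared zero; see (\ref{formal}). This is a converse
to the results of \cite{BL2,Ya}. Finally, we describe the Auslander-Reiten
components and give examples which lie outside the scope of \cite{BL2}, even up
to derived equivalence. If $\La$ is not elementary or has infinitely many
objects, the criterion (\ref{main1}) applies, but we do not claim that $\cH$
comes from a quiver.

\section{Preliminaries}

This section sets up the language and records the published results that we
need. The $k$-dual of a space $V$ is written $V^*$.

\subsection{Locally bounded categories}
Let $R$ be a locally bounded $k$-category \cite[(2.1)]{BG}. Modules are
contravariant functors, so that the projectives $P_x=R(-,x)$ satisfy
$\Hom(P_x,P_y)=R(x,y)$. We write $\Mod R$, $\Mod^bR$ and $\md R$ for the
categories of all, of finitely supported and of finite dimensional modules. We
call $R$ \emph{elementary} if its simple modules are one dimensional, and
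\emph{finite} if it has finitely many objects. Sets of objects are regarded as
full subcategories.

In the \emph{graph} of $R$, distinct objects $x,y$ are adjacent if $R(x,y)\ne0$
or $R(y,x)\ne0$. This graph is locally finite. A \emph{route} is a sequence
$x_0\to\cdots\to x_l$ of non-zero non-invertible morphisms. We call $R$
\emph{triangular} if it has no closed route of positive length, and
$B\subseteq R$ \emph{convex} if it contains all routes between its objects. For
convex $B$, the minimal projective resolution over $R$ of a $B$-module restricts
to one over $B$. Hence $D^b(\md B)$ is a full subcategory of $D^b(\md R)$.

Let $\per R$ be the homotopy category of bounded complexes of finitely generated
projectives. We represent its objects by \emph{minimal} complexes, those with
radical differentials. These are unique up to isomorphism of complexes, and
their indecomposability may be tested in the category of complexes. We have
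$\per B\subseteq\per R$ for every $B\subseteq R$, and $\per B=D^b(\md B)$ if $B$
is finite and triangular. The Euler form is
$\langle X,Y\rangle=\sum_i(-1)^i\dim_k\Hom(X,Y[i])$.

\subsection{Galois coverings}
Let a torsion-free group $G$ act on $R$, freely on objects, and put $\La=R/G$.
The push-down $F:\Mod R\to\Mod\La$ and its right adjoint, the pull-up $F'$, are
exact, and $F'FX\cong\bigoplus_{g\in G}gX$. The functor $F$ preserves minimal
complexes of projectives, commutes with the Nakayama functor, and preserves
indecomposability in $\per R$; see \cite[(3.2)]{BG} and \cite[(3.5)]{Ga}. On a
$G$-stable subcategory of $D(\Mod R)$, it is a \emph{precovering} if the
canonical maps
\[ \textstyle\bigoplus_{g\in G}\Hom(X,gY)\longrightarrow\Hom(FX,FY) \]
are bijective. This holds on $D^b(\Mod^bR)$; see \cite[(6.7)]{BL1}. A
precovering is a \emph{Galois covering} if it is dense, preserves
indecomposability, and identifies two indecomposable objects only when they lie,
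up to isomorphism, in one $G$-orbit; see \cite[(1.3)]{BL2}.

\subsection{Heights}\label{heights}
Let $\cT$ be a Hom-finite Krull-Schmidt algebraic triangulated category. As in
\cite{CR}, a \emph{path} is a sequence $X_0,\dots,X_s$ of indecomposable objects
such that, for each $i$, either $\Hom(X_{i-1},X_i)\ne0$ or $X_i\cong X_{i-1}[1]$.
We then write $X_0\preceq X_s$. We shall use the following fact; see
\cite[(2.4)]{CR} and its dual.
\begin{itemize}
\item[(T)] Let $Y[-1]\to E\to X\xrightarrow{f}Y$ be a triangle with $X,Y$
indecomposable and $f\ne0$. For each non-zero summand $E'$ of $E$, the
components $Y[-1]\to E'$ and $E'\to X$ are non-zero.
\end{itemize}
In particular, $\Hom(X,Y)\ne0$ implies $Y\preceq X[1]$.

A \emph{height} on $\cT$ is an integer valued function $h$ on indecomposable
objects such that $h(X[1])=h(X)+1$, and $h(X)\le h(Y)$ whenever
$\Hom(X,Y)\neq0$. In the latter case we also have $h(Y)\le h(X)+1$. The sums of
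objects of height $0$ form the \emph{heart} $\cH$ of $h$. It is a hereditary
abelian category, and its inclusion extends to a triangle equivalence
$D^b(\cH)\simeq\cT$; see \cite[(2.3), (3.3)]{CR}.

Let $\cT$ be $\per R$ or $D^b(\md R)$, with $R$ connected. Every non-zero object
receives a non-zero morphism from some $P_x[n]$. So, for any indecomposable
$X,Y$, we have $X\preceq Y[n]$ for $n\gg0$. This gives a dichotomy. If
$X[1]\preceq X$ for some $X$, then $Y\preceq Z$ for all $Y,Z$, and there is no
height. Otherwise, $Y\mapsto\max\{n\mid X[n]\preceq Y\}$ is a height. In
particular, $\per R$ has a height if $\per B$ has one for every finite
$B\subseteq R$.

\subsection{Piecewise hereditary algebras}\label{ph}
If $B$ is finite and connected and $D^b(\md B)$ has a height, then $B$ is derived
equivalent to a hereditary algebra or to a canonical algebra; see
\cite{H3,HR1,HR2}. For a Dynkin or tame hereditary algebra, and for a canonical
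algebra, $K_0\otimes\mathbb Q$ has a hyperplane on which the Euler quadratic form
is positive semi-definite with radical of dimension at most one. In the
canonical case, it is spanned by the separating tubular family \cite{R1}. Over a
connected wild hereditary algebra, $\Hom(X,\tau^nY)\ne0$ for indecomposable
regular modules $X,Y$ and $n\gg0$; see \cite{Ba}. Hence $X\preceq Y$. Moreover,
the shifts of these modules are exactly the indecomposable complexes lying on a
cycle of non-zero non-isomorphisms.

\subsection{Representations of quivers}\label{reps}
Let $\Delta$ be a locally finite quiver without oriented cycles. It is
\emph{strongly locally finite} if any two vertices are joined by only finitely
many paths. Let $\rep^b\Delta$ consist of the finite dimensional
representations, and $\Rep^{\rm n}\Delta$ of the unions of such. The latter is a
hereditary locally finite Grothendieck category, in which the simple object at
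$v$ has an injective hull $I_v$ spanned by the paths ending at $v$. As in
\cite{BLP,BL2}, $\Rep^-\Delta$ consists of the representations with an injective
co-resolution by finite sums of objects $I_v\otimes V$, where $V$ is a vector
space. For $\rep^-\Delta$, the spaces $V$ are required to be finite dimensional.

Let $Q$ be a connected infinite locally finite quiver whose paths have bounded
length. By \cite[(4.16), (7.9), (7.10)]{BLP}, $D^b(\rep^bQ)$ has a Serre functor
$\tau[1]$, and the indecomposable projectives form a section of an
Auslander-Reiten component $\Gamma\cong\Z Q^{\rm op}$. The class $\cR$ of
indecomposable regular representations is a union of components $\Z\A_\infty$.
The classes
\[ \dots,\ \cR[-1],\ \Gamma,\ \cR,\ \Gamma[1],\ \cR[1],\ \dots \]
partition the indecomposable objects, and no non-zero morphism goes backwards in
this list. A non-zero morphism between objects of $\Gamma$ gives rise to a path
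in the quiver $\Gamma$.

\section{Indecomposable complexes over a locally bounded category}

In this section $R$ is any locally bounded category. We first restrict the shape
of indecomposable complexes in the presence of a height, and then give two ways
of constructing such complexes.

\begin{Lemma}\label{occur}
Let $h$ be a height on $\per R$.
\begin{enumerate}
\item The category $R$ is triangular.
\item If $P_x$ occurs in degree $i$ of an indecomposable minimal complex $Z$,
then $|h(P_x)-i-h(Z)|\le1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A closed route has constant height. After a shift, it is a cycle of non-zero
non-isomorphisms between summands of an object without self-extensions in the
hereditary heart. This is excluded by the lemma of Happel and Ringel
\cite[(4.1), (4.2)]{HRi}.

For (2), choose an indecomposable summand $Z'$ of the subcomplex $Z^{\ge i}$
which contains $P_x$ in degree $i$. The inclusion $Z'\to Z$ and the projection
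$Z'\to P_x[-i]$ are not radical, hence not null-homotopic. So $h(Z)$ and
$h(P_x)-i$ both belong to $\{h(Z'),h(Z')+1\}$.
\end{proof}

The next statement is our main tool. It may be viewed as a refinement of the
theorem of Happel and Zacharia \cite{HZ}, according to which an algebra that is
not piecewise hereditary has arbitrarily long indecomposable complexes.

Fix positive integers $w_x$. For $X\in\per R$ put $\ell(X)=\sum_xw_xm_x$, where
$m_x$ is the total multiplicity of $P_x$ in the minimal complex $X$. This
function is invariant under shifts, additive on direct sums and subadditive on
triangles.

\begin{Prop}\label{link}
Let $R$ be finite. Let $\cA,\cB$ be full additive subcategories of $\per R$,
closed under summands and extensions, with $\cA[-1]\subseteq\cA$ and
$\cB[1]\subseteq\cB$. If $X_0,\dots,X_s$ is a path with $X_0\notin\cA$ and
$X_s\notin\cB$, then there is an indecomposable object $Z$, in neither $\cA$ nor
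$\cB$, with $\ell(Z)\le\sum_i\ell(X_i)$.
\end{Prop}

\begin{proof}
Assume first that $s=1$ and $\Hom(X_0,X_1)\ne0$. Suppose, for a contradiction,
that every indecomposable $Z$ with $\ell(Z)\le\ell(X_0)+\ell(X_1)$ lies in $\cA$
or in $\cB$. Consider pairs $(X,Y)$ of indecomposable objects with $X\notin\cA$
and $Y\notin\cB$. Say that a pair has type I if $\Hom(X,Y)\ne0$, and type II if
$\Hom(Y,X[1])\ne0$. Call it minimal if it minimizes $\ell(X)+\ell(Y)$ among all
pairs of either type. In a minimal pair, $X\in\cB$ and $Y\in\cA$.

For a minimal pair of type I, take a triangle $Y[-1]\to E\to X\to Y$ with
non-zero last morphism. By our supposition, $E=X'\oplus Y'[-1]$ with $X'\in\cB$
and $Y'[-1]\in\cA$. The octahedral axiom gives triangles
\[ X'\to X\to C\to X'[1],\qquad Y'[-1]\to C\to Y\to Y'. \]
Thus $C\in\cA\cap\cB$, which forces $X'\notin\cA$ and $Y'\notin\cB$.

For a minimal pair of type II, take a non-split triangle $X\to E\to Y\to X[1]$,
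and write $E=X'\oplus Y'$ with $X'\in\cB$ and $Y'\in\cA$. We obtain triangles
\[ X\to X'\to C\to X[1],\qquad Y'\to Y\to C\to Y'[1]. \]
Thus $C\in\cB$ and $C[-1]\in\cA$. Again $X'\notin\cA$ and $Y'\notin\cB$.

In either case, choose indecomposable summands $X''\notin\cA$ of $X'$ and
$Y''\notin\cB$ of $Y'$. By (T), both $(X'',Y)$ and $(X,Y'')$ are pairs of the
other type. Minimality gives $\ell(X'')\ge\ell(X)$ and $\ell(Y'')\ge\ell(Y)$,
whereas $\ell(E)\le\ell(X)+\ell(Y)$. Hence $X'=X''$ and $Y'=Y''$, and the pairs
$(X',Y)$ and $(X,Y')$ are minimal.

Now replace a pair of type I by $(X',Y)$ and a pair of type II by $(X,Y')$,
alternately and indefinitely. The steps of the first kind yield a sequence
\[ \cdots\to X^{(2)}\to X^{(1)}\to X^{(0)} \]
of morphisms between indecomposable objects with the same value of $\ell$. None
is invertible, since each is annihilated by a non-zero morphism. All their cones
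lie in $\cA$, and hence so do the cones of their composites. As
$X^{(0)}\notin\cA$, no composite $X^{(n)}\to X^{(0)}$ vanishes. But the minimal
complexes $X^{(n)}$ have bounded total dimension. This contradicts the
Harada-Sai lemma in the abelian category of bounded complexes over $\md R$.

We treat the general case by induction on $s$, the case $s=0$ being trivial. If
$X_s\cong X_{s-1}[1]$, then $X_{s-1}\notin\cB$, and we drop $X_s$. Otherwise,
apply the induction hypothesis to $X_0,\dots,X_{s-1}$, with $\cB$ replaced by
\[ \{W\mid\Hom(W,X_s[-j])=0\text{ for all }j\ge0\}. \]
We obtain an indecomposable $X\notin\cA$ with $\ell(X)\le\sum_{i<s}\ell(X_i)$
and a non-zero morphism $X\to X_s[-j]$ for some $j\ge0$. Since
$X_s[-j]\notin\cB$, the first case applies.
\end{proof}

A \emph{chain} in $R$ is a family $(B_i)$ of finite sets of objects, indexed by
an interval of $\Z$, with distinct marked objects $u_i,u_{i+1}\in B_i$, such that
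\begin{itemize}
\item $B_{i-1}\cap B_i=\{u_i\}$, and $B_i\cap B_j=\emptyset$ if $|i-j|\ge2$;
\item any two adjacent objects of $\bigcup_iB_i$ lie in a common $B_i$.
\end{itemize}
A \emph{link of slope $e$} over $B_i$ is an indecomposable minimal complex in
$\per B_i$ in which $P_{u_i}$ and $P_{u_{i+1}}$ each occur exactly once, in
degrees $a$ and $a+e$ for some $a$. Suppose that a link $Z_i$ over each $B_i$ is
given. Renumber the degrees so that $P_{u_i}$ has the same degree in $Z_{i-1}$
and in $Z_i$, and identify these two summands. We obtain a graded projective
module $Z$, with a map $d$ whose matrix entries are those of the differentials
of the $Z_i$.

\begin{Lemma}\label{glue}
The pair $(Z,d)$ is a minimal complex. For an endomorphism of $Z$, either all or
none of the diagonal entries at the summands $P_{u_i}$ are invertible. If the
chain is finite, then $Z$ is indecomposable.
\end{Lemma}

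\begin{proof}
A composite of two entries from different links joins two distinct non-adjacent
objects. So it vanishes, and $d^2=0$.

Let $f$ be an endomorphism, and let $f_i$ be its submatrix on the summands of
$Z_i$. Consider an entry of $df-fd$ between two such summands $P_x$ and $P_y$.
If a non-zero term of this entry passes through an object outside $B_i$, then
$x=y\in\{u_i,u_{i+1}\}$. This is impossible, because these projectives occur
only once and $df-fd$ has degree one. Hence $f_i$ is an endomorphism of $Z_i$.
It is invertible or nilpotent, and either of its diagonal entries at $P_{u_i}$
and $P_{u_{i+1}}$ decides which. This proves the second assertion.

Finally, let the chain be finite and $f$ idempotent. Replacing $f$ by $1-f$ if
necessary, we may assume that all $f_i$ are nilpotent. Then $f$ is nilpotent
modulo radical maps, so $f=0$.
\end{proof}

An \emph{induced path} is a sequence $(x_i)$ of distinct objects in which
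$x_i,x_j$ are adjacent exactly when $|i-j|=1$. The sets $\{x_i,x_{i+1}\}$ then
form a chain. A non-zero morphism $x_i\to x_{i+1}$ is a link of slope
$\varepsilon_i=1$, and one in the opposite direction is a link of slope
$\varepsilon_i=-1$. If $h$ is a height on $\per R$, then only one direction
occurs, and Lemmas \ref{occur} and \ref{glue} give, for $i<j$,
\begin{equation}\label{slope}
|h(P_{x_j})-h(P_{x_i})-(\varepsilon_i+\cdots+\varepsilon_{j-1})|\le2.
\end{equation}

\section{The density criterion}

From now on, $R$ is connected, $G$ is a non-trivial torsion-free group acting on
$R$ freely on objects, and $\La=R/G$. We say that \emph{perfect complexes lift}
if $F:\per R\to\per\La$ is dense. This section determines when that happens.

\begin{Lemma}\label{axis}
Let $1\ne g\in G$. For every sufficiently large $n$, there are an induced path
$(x_i)_{i\in\Z}$ and an integer $p>0$ such that $g^nx_i=x_{i+p}$ for all $i$.
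\end{Lemma}

\begin{proof}
Choose a finite connected $A\subseteq R$ meeting $gA$, and let $d$ be the
distance in the graph of $\Omega=\bigcup_ig^iA$. Choose $\varphi:\Omega\to\Z$
with $\varphi(gx)=\varphi(x)+1$. There are finitely many $g$-orbits of vertices
and of edges. So, for some $c\ge1$,
\[ |\varphi(x)-\varphi(y)|\le c\,d(x,y),\qquad
d(x,y)\le c\,|\varphi(x)-\varphi(y)|+c. \]
Let $n>c^3+c^2+c$, and choose $x_0$ minimizing $p=d(x_0,g^nx_0)$. Extend a
shortest walk $x_0,\dots,x_p=g^nx_0$ periodically. By the choice of $p$, we have
$d(x_i,x_{i+t})=t$ for all $i$ and $0\le t\le p$.

It remains to exclude $d(x_i,x_j)\le1$ for $j=i+s+qp$ with $q\ge1$ and
$0\le s<p$. In that case $\varphi(x_{i+s})\le\varphi(x_i)+c-n$, so $s>c^2+c$.
Since $\varphi(x_{i+p})=\varphi(x_i)+n$, some $t$ with $s\le t\le p$ satisfies
$|\varphi(x_{i+t})-\varphi(x_i)|\le c$. Then $t\le c^2+c$, a contradiction.
\end{proof}

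\begin{Lemma}\label{band}
Assume that perfect complexes lift. Let $1\ne\sigma\in G$, and let
$(\sigma^iB)_{i\in\Z}$ be a chain with marked objects $u_i=\sigma^iu$. Then no
non-empty finite sequence of links over $B$ has total slope zero.
\end{Lemma}

\begin{proof}
Suppose that $Z_0,\dots,Z_{m-1}$ is such a sequence. Glue the links
$\sigma^iZ_{i\bmod m}$, $i\in\Z$, into a complex $Z$. It is bounded and
invariant under $\sigma^m$, so it is the pull-up of a minimal perfect complex
over $R/\langle\sigma^m\rangle$. Let $Y$ be the push-down of the latter to
$\La$. Then $F'Y$ is the sum of the $gZ$ over the cosets
$g\langle\sigma^m\rangle$.

By assumption, $Y\cong FX$ for a minimal $X\in\per R$. This is an isomorphism of
complexes, since both are minimal. Thus $Z$ is a summand of $\bigoplus_ggX$, and
$1_Z$ is a locally finite sum of endomorphisms $f_g$ factoring through $gX$.
Each $f_g$ vanishes on almost all $P_{u_i}$. By Lemma \ref{glue}, its diagonal
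entry at $P_u$ is not invertible. These entries add up to $1$ in the local ring
$\End(P_u)$, which is absurd.
\end{proof}

\begin{Prop}\label{necessary}
If perfect complexes lift, then $\per R$ has a height.
\end{Prop}

\begin{proof}
Suppose not. By Lemma \ref{axis}, there are $g\in G$ and an induced path with
$gx_i=x_{i+p}$. Choose a finite connected $A$ containing $x_0$ such that
$\per A$ has no height. For a large integer $l$, put
\[ N=lp,\quad \sigma=g^{2l},\quad u=x_{-N},\quad v=x_N=\sigma u,\quad
B=A\cup\{x_{-N},\dots,x_N\}. \]
We may assume that $A$ neither meets nor is adjacent to any $x_i$ with
$|i|\ge N$, or any $\sigma^iA$ with $i\ne0$. Then $(\sigma^iB)_i$ is a chain.
The set $B^\circ=B\setminus\{u,v\}$ is connected and contains $A$. By
(\ref{heights}), there is a path in $\per B^\circ$ from any indecomposable
object to any other.

Put $u'=x_{1-N}$. If $R(u,u')\ne0$, let $X_0=P_u$. Otherwise let $X_0$ be a
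complex $P_{u'}\to P_u$ in degrees $-1,0$ with non-zero differential. In both
cases $X_0$ has a non-zero morphism to a shift of $P_{u'}$. Dually, with
$v'=x_{N-1}$, a shift of $P_{v'}$ has a non-zero morphism either to $P_v[-1]$ or
to an indecomposable complex $P_v\to P_{v'}$ in degrees $1,2$. We thus obtain a
path $X_0,\dots,X_s$ in $\per B$ in whose terms $P_u$ and $P_v$ each occur once
altogether, namely in degree $0$ of $X_0$ and in degree $1$ of $X_s$.

Let $\cA$ consist of the minimal complexes with no $P_u$ in degrees $\le0$, and
$\cB$ of those with no $P_v$ in degrees $\ge1$. Take $w_x=1$ on $B^\circ$, and
take $w_u=w_v=w$ so large that $\sum_i\ell(X_i)<3w$. The complex provided by
Proposition \ref{link} is then a link of slope $e>0$. Exchanging the roles of
$u$ and $v$ in this construction, we obtain a link of slope $-e'<0$. Now $e'$
copies of the first and $e$ copies of the second contradict Lemma \ref{band}.
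\end{proof}

\begin{Lemma}\label{chi}
Assume that $\per R$ has a height, and let $g\in G$.
\begin{enumerate}
\item The category $D^b(\md R)$ has a height.
\item There is an integer $\chi(g)$ with the following property. For any height
$h$ on $\per R$ or on $D^b(\md R)$, and any indecomposable object $X$ of that
category, the numbers $h(g^jX)-j\chi(g)$, $j\in\Z$, are bounded. Their maximum
$h'(X)$ defines a height with $h'(gX)=h'(X)+\chi(g)$.
\item If perfect complexes lift and $g\ne1$, then $\chi(g)\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $h$ be a height on $\per R$, and let $z$ lie on a route from $x$ to $y$.
As $R$ is triangular, a shortest route from $x$ to $z$ is an induced path. By
\eqref{slope}, its length is at most $h(P_y)-h(P_x)+2$. Hence every finite set
of objects lies in a finite convex set. So every path in $D^b(\md R)$ lies in
$D^b(\md B)$ for some finite convex $B$. This category is equivalent to
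$\per B$, which has a height. Thus $X[1]\preceq X$ never holds.

(2) We may assume $g\ne1$. Take $n$ and $(x_i)$ as in Lemma \ref{axis}, and put
$m=\varepsilon_0+\dots+\varepsilon_{p-1}$ and $P=P_{x_0}$. By \eqref{slope},
$h(g^{nj}P)-mj$ is bounded. For any indecomposable $Y$, we have
$P[-a]\preceq Y\preceq P[a]$ for some $a$, and so
$|h(g^{nj}Y)-h(g^{nj}P)|\le a$. Taking $Y=g^iX$ with $0\le i<n$, we see that
$h(g^jX)-jm/n$ is bounded. Consequently $\chi(g)=m/n$ does not depend on $n$.
It is an integer, since $n\chi(g)\in\Z$ for all large $n$. The assertion on $h'$
is immediate.

(3) The sets $g^{ni}\{x_0,\dots,x_p\}$ form a chain, and Lemma \ref{glue}
provides a link of slope $m$. By Lemma \ref{band}, $m\ne0$.
\end{proof}

\begin{Lemma}\label{cyclic}
If perfect complexes lift, then $G$ is infinite cyclic.
\end{Lemma}

\begin{proof}
By Proposition \ref{necessary} and Lemma \ref{occur}, the results of (\ref{ph})
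apply to every finite connected $B\subseteq R$.

Suppose first that $\langle z,z\rangle\le0$ for some non-zero
$z\in K_0(\per R)$. Choose three translates of $z$ whose supports, in the basis
$[P_x]$, are pairwise disjoint and non-adjacent. Let $B_0$ be a finite connected
set containing these supports. For every finite connected $B\supseteq B_0$, the
Euler quadratic form is non-positive on a subspace of dimension three. Hence $B$
is derived equivalent to a wild hereditary algebra. Fix an indecomposable
$X\in\per B_0$ lying on a cycle of non-zero non-isomorphisms. Given $g\in G$,
take $B\supseteq B_0\cup gB_0$. There $X$ and $gX$ are shifts of regular modules,
so that $X[e]\preceq gX\preceq X[e]$ for a unique integer $e=e(g)$. The map
$e:G\to\Z$ is a homomorphism, and it equals $\chi$. By Lemma \ref{chi}(3), it is
injective.

Suppose now that the Euler quadratic form is positive definite. Given a finite
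set $C$, choose a finite connected $B$ with more than eight objects which
contains two disjoint translates of $C$. Then $B$ is derived equivalent to a
hereditary algebra of classical Dynkin type. The classes $[P_x]$, $x\in B$, are
linearly independent roots, and two of them are orthogonal exactly when the
objects are not adjacent. In the usual coordinates, regard a root
$\pm e_i\pm e_j$ as an edge between $i$ and $j$, and a multiple of $e_i$ as a
loop at $i$. The $[P_x]$ then form a connected graph with no more edges than
vertices, hence with at most one cycle. So one of the two translates of $C$ is a
forest, and the graph of $C$ is the line graph of a forest.

It follows that the vertices of any cycle in the graph of $R$ are pairwise
adjacent. Thus the blocks of this graph are complete, hence finite. The group
$G$ acts on the incidence tree of objects and blocks with finite, hence trivial,
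stabilizers. Therefore $G$ is free. If it is not cyclic, there is an epimorphism
$G\to\Z$ with kernel $N\ne1$. Perfect complexes lift along $R/N\to\La$, so
$\per(R/N)$ has a height by Proposition \ref{necessary}. Composing it with the
push-down from $R$ gives an $N$-invariant height on $\per R$. Then $\chi$
vanishes on $N$, contrary to Lemma \ref{chi}(3).
\end{proof}

The sufficiency of our criterion is a variant of Keller's theorem \cite{K2}. We
include a direct proof, because we also need it for categories which are not
Hom-finite.

\begin{Prop}\label{sufficient}
Let $G=\langle g\rangle$, and let $\mathcal D$ be a $G$-stable triangulated
subcategory of $D(\Mod R)$ on which $F$ is a precovering. Assume that
$\mathcal D\simeq D^b(\cH)$, where $\cH$ is hereditary abelian and $g\cH=\cH[r]$
with $r\ge1$. Then the essential image $F\mathcal D$ is a triangulated
subcategory of $D(\Mod\La)$, and $F:\mathcal D\to F\mathcal D$ is a Galois
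covering. Each object of $F\mathcal D$ has the form
$\bigoplus_{s=0}^{r-1}FM_s[s]$, with $M_s\in\cH$ unique up to isomorphism.
\end{Prop}

\begin{proof}
Let $\mathcal P$ be the abelian category $\prod_{s=0}^{r-1}\cH[s]$. For
$X=(X_s)\in\mathcal P$, put $FX=\bigoplus_sFX_s$ and $X_r=gX_0$. Every object of
$F\mathcal D$ has this form. By the precovering property, a morphism
$f:FX\to FY$ is uniquely a sum $f_0+f_1$, where $f_0$ comes from $\mathcal P$
and $f_1$ comes from morphisms $X_s\to Y_{s+1}$. The assignment $f\mapsto f_0$
is a full functor whose kernel has square zero. This gives the uniqueness and
the assertions on indecomposable objects. It remains to show that the cone of
$f$ lies in $F\mathcal D$.

If $f_0=0$, then $f$ is a direct sum of images of morphisms $X_s\to Y_{s+1}$.
Their cones are extensions of $X_s[1]$ by $Y_{s+1}$ in $\cH[s+1]$. So the cone
of $f$ is some $FY'$, and $FY\to FY'$ comes from a monomorphism of $\mathcal P$.

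If $f_0$ is a monomorphism, then each $X_s\to Y_{s+1}$ extends to $Y_s$ by
heredity. Thus $f=(1+\epsilon)f_0$ with $\epsilon^2=0$, and the cone is
$F(\operatorname{Coker}f_0)$.

In general, let $\kappa:K\to X$ be the kernel of $f_0$, and factor $f_0=ip$
through its image $I$. The first case applies to $f\kappa$, and gives a cone
$FY'$ and a monomorphism $\iota:Y\to Y'$. By the octahedral axiom, the cone of
$f$ is also the cone of a morphism $f':FI\to FY'$ with $f'p=\iota f$. Then
$f'_0=\iota i$ is a monomorphism, and the second case applies.
\end{proof}

We can now state the first main result.

\begin{Theo}\label{main1}
Let $R$ be a connected locally bounded category over a field, let $G\ne1$ be a
torsion-free group acting on $R$ freely on objects, and let $\La=R/G$. The
following conditions are equivalent.
\begin{enumerate}
\item The push-down $F:D^b(\md R)\to D^b(\md\La)$ is a Galois covering.
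\item The push-down $F:\per R\to\per\La$ is dense.
\item There are a generator $g$ of $G$, an integer $r\ge1$ and a height $h$ on
$\per R$ such that $h(gP_x)=h(P_x)+r$ for all $x$.
\item There are a generator $g$ of $G$, an integer $r\ge1$ and a triangle
equivalence $D^b(\md R)\simeq D^b(\cH)$, with $\cH$ hereditary abelian, such
that $g\cH=\cH[r]$.
\end{enumerate}
In this case, every object of $D^b(\md\La)$ is isomorphic to
$\bigoplus_{s=0}^{r-1}FM_s[s]$, with $M_s\in\cH$ unique up to isomorphism.
\end{Theo}

\begin{proof}
Since $F$ preserves minimal projective resolutions, (1) implies (2). Assume (2).
By Proposition \ref{necessary} and Lemmas \ref{chi} and \ref{cyclic}, $G$ has a
generator $g$ with $r=\chi(g)>0$, and (3) holds. Under (3), we have $\chi(g)=r$.
So Lemma \ref{chi} gives a height $h'$ on $D^b(\md R)$ with $h'(gX)=h'(X)+r$,
and its heart satisfies (4). Under (4), the image of $F$ is triangulated by
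Proposition \ref{sufficient}. It contains the simple modules, so it is all of
$D^b(\md\La)$. This gives (1) and the last assertion.
\end{proof}

\noindent{\sc Remark.} (1) Suppose that there is an integer valued function
$\lambda$ on the objects of $R$ which increases by one along every non-zero
non-isomorphism. This is the case for the coverings of \cite{BL2}. Then
$\lambda(x)-i$ is constant on the summands $P_x$, in degree $i$, of an
indecomposable minimal complex, and this constant is a height. If $G\ne1$ acts
faithfully by translations of $\lambda$, then (3) holds, whether or not $R$ is
elementary.

(2) The hypothesis on $G$ cannot be omitted. The coverings of $k[x]/(x^2)$ with
finite cyclic group are quotients of its $\Z$-covering, so their push-downs are
dense. But they are not triangular, and hence admit no height.

\section{The covering quiver}

We keep the notation of Section 3. Our aim is to identify $\cH$ when $\La$ is
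finite and elementary. We begin with periodic categories whose routes are short,
and then reduce to this case by means of the repetitive category. A
\emph{tilting set} in $\per S$ is a set of pairwise non-isomorphic
indecomposable objects which generates $\per S$ as a thick subcategory and has
no non-zero morphisms to its non-zero shifts. If $S'$ is the full subcategory
that it forms, then $\per S'\simeq\per S$; see \cite{K1}.

\begin{Lemma}\label{short}
Let $S$ be a connected elementary locally bounded category, on whose objects an
infinite cyclic group $\langle\phi\rangle$ of automorphisms acts freely with
finitely many orbits. Assume that the routes of $S$ have bounded length and that
$\per S$ has a height. Then $\per S\simeq D^b(\rep^bQ)$ for a connected infinite
locally finite quiver $Q$ whose paths have bounded length. Up to shifts, $\phi$
permutes the indecomposable projective representations, freely and with finitely
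many orbits.
\end{Lemma}

\begin{proof}
\emph{Step 1: a tilting set in the heart.} By Lemma \ref{chi}, there is a height
invariant under $\psi=\phi[-\chi(\phi)]$. Let $E_x$ be the shift of $P_x$ lying
in its heart. A route of positive length between two objects of one orbit could
be repeated indefinitely. So the orbits can be numbered $O_1,\dots,O_m$ in such
a way that non-zero non-isomorphisms strictly increase the index.

We use the universal extensions of Dlab and Ringel \cite{DR}. For $x\in O_i$,
start with $T=E_x$. For $j=i+1,\dots,m$ in turn, replace $T$ by the middle term
of the universal extension
\[ 0\to\textstyle\bigoplus_{y\in O_j}\Ext^1(T,E_y)^*\otimes E_y\to T'\to T\to0. \]
Since $\Hom(E_y,T)=0$ for $y\in O_j$, there is an algebra map
$\End T'\to\End T$, and by universality its kernel has square zero. So the final
object $T_x$ has a local endomorphism algebra with residue field $k$. By
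construction, $\Ext^1(T_x,E_y)=0$ for all $y$. Hence the $T_x$ form a tilting
set, and we may choose them with $T_{\phi x}=\psi T_x$.

Let $S'$ be the elementary locally bounded category that they form, and identify
$\per S'$ with $\per S$. The automorphism $\psi$ of $S'$ induces an automorphism
$\psi'$ of $\per S'$, which agrees with $\psi$ on $K_0$. The indecomposable
projective $S'$-modules have height $0$. So Lemma \ref{chi}(2) gives a
$\psi'$-invariant height $h$ with the same property. Apply Lemma \ref{occur}(2)
to the truncated minimal resolutions of simple modules, which are
indecomposable. It shows that $S'$ has global dimension at most two. The same
then holds for the finite category $A=S'/\langle\psi\rangle$. Let
$F_A:\per S'\to\per A$ be the push-down.

\emph{Step 2: $\per A$ has a height.} Let $\cU\subseteq\per S'$ consist of the
sums of indecomposable objects of positive height, and put
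\[ \cV=\{Y\in\per A\mid\Hom(F_A\cU,Y)=0\}. \]
The objects of $\cU$ have no cohomology in positive degrees, and $\cU$ contains
$P[n]$ for $P$ projective and $n\ge1$. Hence $Y\in\cV$ if and only if $H^iY=0$
for $i<0$ and $\Hom(H^0F_A\cU,H^0Y)=0$. The last condition defines a
torsion-free class in $\md A$. So $\cV$ is the co-aisle of a bounded
$t$-structure \cite[(I.2.1)]{HRS}.

For indecomposable $X\in\per S'$, Serre duality gives
$\Hom(\tau^{-1}X,X[1])\ne0$, whence $h(\tau^{-1}X)\ge h(X)$. Thus
$\tau^{-1}\cU\subseteq\cU$. As $F_A$ commutes with $\tau$, we get
$\tau\cV\subseteq\cV$. Every truncation triangle $U\to Y\to V\to U[1]$ now
splits, because $\Hom(V,U[1])\cong\Hom(U,\tau V)^*=0$. Therefore
$Y\mapsto\min\{n\mid Y[-n]\in\cV\}$ is a height.

\emph{Step 3: $A$ is derived equivalent to a path algebra.} By (\ref{ph}), $A$
is derived equivalent to a basic hereditary or canonical algebra $H$. For a
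triangular algebra, the determinant of the Euler form is
$\prod_x\dim_k\End(P_x)$. Hence $H$ is elementary.

Lifts $\tilde x\in S'$ of the objects $x$ of $A$ define a $\Z$-grading of $A$.
Consider the derivation which multiplies each homogeneous morphism by its
degree. If it were inner, there would be scalars $c_x$ such that $n=c_y-c_x$ in
$k$ whenever $S'(\tilde x,\psi^n\tilde y)\ne0$. The function
$\psi^n\tilde x\mapsto n-c_x$ would then be constant on the connected category
$S'$, which is false. So the derived invariant $H\!H^1(A)$ is non-zero. It
vanishes for an elementary canonical algebra which is not hereditary, as one
sees from \cite{H2} after extending scalars. Thus $H$ is the path algebra of a
finite quiver without oriented cycles.

\emph{Step 4: lifting}; compare \cite{LM}. The indecomposable projectives over
$A$, and those over $H$, form complete exceptional sequences in $\per A$. These
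are related by mutations and shifts \cite{CB,R2}. If $(F_AX,F_AY)$ is an
exceptional pair occurring in this process, its left mutation is the image under
$F_A$ of the cone of
\[ \textstyle\bigoplus_{n,i}\Hom(\psi'^nX[i],Y)\otimes\psi'^nX[i]\to Y. \]
The dual statement holds for right mutations. These operations do not change the
thick subcategory generated by all $\psi'$-translates. Hence the indecomposable
projective $H$-modules have the form $F_AM_i$, where the $\psi'^nM_i$ generate
$\per S'$. By the precovering property, the $\psi'^nM_i$ form a tilting set, and
the category that they form is a Galois covering of $H$. Choosing homogeneous
arrows for $H$, we see that it is the path category of a covering quiver. This
gives $Q$, whose indecomposable projectives $\psi'^nM_i$ are permuted by
$\psi'$. Finally, exceptional objects of $D^b(\rep^bQ)$ are determined up to
shift by their classes, and $\psi$ and $\psi'$ agree on $K_0$.
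\end{proof}

\begin{Prop}\label{length}
Let $\La$ be finite and elementary, and assume the conditions of Theorem
\ref{main1}. Put $\rho=g[-r]$. Then $\per R$ has a $\rho$-invariant height whose
heart is a length category.
\end{Prop}

\begin{proof}
\emph{Step 1: the repetitive category.} Take $h$ as in Theorem \ref{main1}(3),
and write $h(x)=h(P_x)$. The level sets of $h$ on $R$ have bounded size. The
repetitive category $\hat R$ has objects $(x,i)$ with $i\in\Z$, and its only
non-zero morphism spaces are among
\[ \hat R((x,i),(y,i))=R(x,y),\qquad \hat R((x,i),(y,i+1))=R(y,x)^*. \]
It carries the commuting automorphisms $g$ and $\nu:(x,i)\mapsto(x,i+1)$, and
$\hat R(a,\nu b)\cong\hat R(b,a)^*$ naturally. On $\cE=\smod\hat R$ we have
$\nu\cong\tau[2]$.

Happel's functor $D^b(\md R)\to\cE$, induced by the layer $i=0$, commutes with
$g$ and is fully faithful. It is an equivalence if the simple modules have
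finite projective and injective dimensions; see \cite[Chapter II]{H1}. These
facts hold for any locally bounded category. Indeed, the layer $0$ is convex,
and the projective cover and the syzygies of an $R$-module have their socles in
negative layers; this gives full faithfulness. Each indecomposable projective
$\hat R$-module is an extension of a projective of one layer by an injective of
the preceding one; this gives the density.

Put $\hat h(x,i)=h(x)+2i$. A non-zero morphism of $\hat R$ raises $\hat h$ by
$0$, $1$ or $2$. If it preserves $\hat h$, then it lies within one layer. Let
$S$ consist of the objects with $\hat h\in\{0,1\}$. It meets each $\nu$-orbit
once, and morphisms starting in $S$ end in $S\cup\nu S$. Hence
$\hat S\cong\hat R$, as for the reflections of \cite{HW}. The category $S$ is
connected and elementary, and its routes have bounded length because $R$ is
triangular. Thus $\cE\simeq\per S$. The automorphism $\phi=g^2\nu^{-r}$
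preserves $\hat h$, and acts freely on $S$ with finitely many orbits.

For finite $B\subseteq R$, the same argument shows that $B$ and $\hat B\cap S$
have isomorphic repetitive categories. Both are finite and triangular, so they
are derived equivalent. Hence $\per S$ has a height, and Lemma \ref{short} gives
$\cE\simeq D^b(\rep^bQ)$. We use the notation of (\ref{reps}), and denote the
indecomposable projective representations by $M_v$.

The quiver $Q$ has an automorphism of infinite order, so
$\Gamma\not\cong\Z\A_\infty$. Therefore $g\Gamma=\Gamma[r']$ for some $r'$. Each
object of $\cR$ receives a non-zero morphism from $\Gamma$ and has one to
$\Gamma[1]$, so $g\cR=\cR[r']$ too. Consider the height taking the value $n$ on
$\Gamma[n]\cup\cR[n]$. Its restriction to $\per R$ shows that $r'=\chi(g)=r$.
Thus $\rho$ preserves $\Gamma$ and $\cR$, and $\phi\cong\rho^2\tau^{-r}$
permutes the $M_v$. In particular, $\Gamma$ has finitely many
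$\langle\rho,\tau\rangle$-orbits.

\emph{Step 2: an invariant height.} Fix $M=M_v$. For $a\in\Z$, let $b(a)$ be the
largest integer $b$ for which the quiver $\Gamma$ has a path from $M$ to
$\rho^a\tau^bM$. Then $b(a+a')\ge b(a)+b(a')$. We claim that $b(a)\le0$ for all
$a$.

Let $W$ be a vertex of a path from $M$ to $\rho^a\tau^{b(a)}M$. By maximality,
$\tau W$ is not a successor of $M$, so $\Hom(M,\tau W)=0$. The almost split
triangle ending at $W$ shows that $\Hom(M,-)$ sends irreducible morphisms into
$W$ to injective maps. Therefore
\begin{equation}\label{nonzero}
\Hom(M,\rho^a\tau^{b(a)}M)\ne0.
\end{equation}
For fixed $i$, only finitely many $\tau^iM_u$ are successors of $M$. Since
$\rho^{2n}\tau^bM\cong\tau^{b+rn}\phi^nM$, we have
\begin{equation}\label{limit}
b(2n)+rn\to-\infty\quad\text{as }|n|\to\infty.
\end{equation}
In particular, $b(2n)$ is bounded above for $n\ge0$.

For $n<0$, regard $M$ as an $\hat R$-module with finite support $C$, and put
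$\theta=g^{2n}\nu^{b(2n)}$. By \eqref{nonzero}, $M$ has a non-zero morphism to
$\theta M$ or to one of its iterated syzygies or cosyzygies. So $\hat R$ has a
route, possibly trivial, from $C$ to $\theta C$ or from $\theta C$ to $C$. Now
$\theta$ changes $\hat h$ by $2(b(2n)+rn)$. By \eqref{limit}, for $n\ll0$ the
route must go from $\theta C$ to $C$. The layer does not decrease along routes,
so $b(2n)$ is again bounded above. The claim now follows from
$b(2na)\ge2n\,b(a)$ for $n\ge1$.

For $W\in\Gamma$, let $\delta(W)$ be the largest $i$ such that $\tau^iW$ is a
successor of some $\rho^aM$. It is finite by the claim, because $\tau^iW$ is a
predecessor of $\tau M$ for $i\gg0$. The function $\delta$ is $\rho$-invariant,
does not decrease along arrows, and satisfies $\delta(\tau W)=\delta(W)-1$. Each
of its level sets consists of finitely many $\rho$-orbits. By (\ref{reps}),
there is a $\rho$-invariant height on $\cE$ whose objects of height zero are
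\[ \{W\in\Gamma\mid\delta(W)\ge0\}\ \cup\ \cR\ \cup\
\{W[1]\mid W\in\Gamma,\ \delta(W)<0\}. \]
Let $\cL$ be the heart of its restriction to $\per R$.

\emph{Step 3: finite length.} The group $K_0(\per R)$ is a finitely generated
$\Z[t^{\pm1}]$-module, with $t$ acting as $\rho$. We show that every
$\rho$-stable Serre subcategory $\cS$ of $\cL$ is a length category, by
induction on the rank of the submodule spanned by its objects. If all its
indecomposable objects lie in $\cR$, then $\cS$ embeds exactly in $\rep^bQ$, and
we are done.

Suppose that $\cS$ meets $\Gamma$, and choose $W\in\cS\cap\Gamma$ with
$\delta(W)$ minimal. For $X\in\cS$ we have
$\Ext^1(W,X)\cong\Hom(X,\tau W)^*=0$. So all $\rho^aW$ are projective in $\cS$.
An indecomposable object of $\cS$ with a non-zero morphism to $W$ lies in
$\Gamma$, in the same level set as $W$. There are only finitely many such
objects, since $\Hom(\rho^aX,W)=0$ for $X\in\per R$ and $|a|\gg0$. Let $W'$ be
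their sum. Every subobject of $W$ lies in $\operatorname{add}W'$. Thus
$\dim\Hom(W',-)$ is strictly increasing on the subobjects of $W$, and $W$ has
finite length.

The objects $X\in\cS$ with $\Hom(\rho^aW,X)=0$ for all $a$ form a $\rho$-stable
Serre subcategory $\cS'$. The linear form
$X\mapsto\sum_a\langle\rho^aW,X\rangle t^a$ vanishes on $\cS'$ but not on $W$.
By induction, $\cS'$ is a length category. For any $X\in\cS$, the evaluation map
\[ \textstyle\bigoplus_a\Hom(\rho^aW,X)\otimes\rho^aW\to X \]
has a source of finite length and a cokernel in $\cS'$. So $X$ has finite
length. If $\cS$ meets $\Gamma[1]$ instead, the dual argument applies to an
object $W[1]\in\cS$ with $\delta(W)$ maximal.
\end{proof}

The second main result extends \cite[(4.10), (4.11)]{BL2}, for elementary finite
dimensional algebras, to every covering along which perfect complexes lift.

\begin{Theo}\label{main2}
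Let $\La$ be an elementary finite dimensional algebra, and let $R\to\La$ be a
connected Galois covering with torsion-free group $G\ne1$. The conditions of
Theorem \ref{main1} are equivalent to the density of
$F:D^b(\Mod^bR)\to D^b(\Mod\La)$, and also to that of
$F:D(\Mod R)\to D(\Mod\La)$. If they hold, then there is a connected strongly
locally finite quiver $\Delta$ with the following properties.
\begin{enumerate}
\item The group $\Z$ acts freely on $\Delta$, with as many orbits of vertices as
$\La$ has simple modules.
\item There is a triangle equivalence $D(\Rep^{\rm n}\Delta)\simeq D(\Mod R)$,
under which $g[-r]$ preserves $\Rep^{\rm n}\Delta$. It restricts to equivalences
$D^b(\Rep^-\Delta)\simeq D^b(\Mod^bR)$ and $D^b(\rep^-\Delta)\simeq D^b(\md R)$.
\item The push-down gives Galois coverings
\begin{gather*}
D^b(\rep^-\Delta)\to D^b(\md\La),\qquad D^b(\Rep^-\Delta)\to D^b(\Mod\La),\\
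D^b(\Rep^{\rm n}\Delta)\to D(\Mod\La).
\end{gather*}
In each case, every object of the target is isomorphic to
$\bigoplus_{s=0}^{r-1}FM_s[s]$, where the $M_s$ are representations of the
corresponding kind, unique up to isomorphism.
\end{enumerate}
\end{Theo}

\begin{proof}
If $X\in D(\Mod R)$ and $FX$ is perfect, then $X$ has finite dimensional total
cohomology and a bounded minimal resolution. So either density condition implies
that perfect complexes lift. It remains to deduce (1) to (3) from the conditions
of Theorem \ref{main1}.

Let $\cL$ be the heart given by Proposition \ref{length}, and let $L_v$ be its
simple objects. Their classes form a basis of $K_0(\per R)$, which is a free
$\Z[t^{\pm1}]$-module of rank the number of simple $\La$-modules. So $\rho$
permutes the $L_v$ freely, with that many orbits. Finitely many $L_v$ lie in
$\per B$ for some finite $B$. The length heart $\cL\cap\per B$ of $D^b(\md B)$
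is the module category of a finite dimensional algebra \cite{KoY}. This algebra
is hereditary, and it is elementary by the determinant argument of Lemma
\ref{short}. Hence $\End(L_v)=k$, and the quiver $\Delta$ with
$\dim\Ext^1(L_u,L_v)$ arrows $u\to v$ has no oriented cycle. It is connected
because $R$ is. It is locally finite because $\Ext^1(L_u,\rho^aL_v)=0$ for
$|a|\gg0$. This proves (1).

The $L_v$ are compact generators of $D(\Mod R)$. Put $\cG=\Rep^{\rm n}\Delta$.
Its simple objects are compact generators of $D(\cG)$; see \cite[(2.3)]{Kr}. In
both cases, the dg category of these generators has cohomology spanned by the
identities in degree $0$ and the arrows of $\Delta$ in degree $1$. In a strictly
unital minimal $A_\infty$-model, all products and higher products of arrows have
degree $2$, and so vanish. The two dg categories are therefore quasi-equivalent.
By \cite{K1}, we obtain an equivalence $D(\cG)\simeq D(\Mod R)$ which matches
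the generators. A complex $Y$ over $\cG$ has no cohomology in negative degrees
exactly when $\Hom(L_v,Y[i])=0$ for all $v$ and all $i<0$. Hence $\rho$
preserves the standard $t$-structure, and its heart $\cG$.

An object $Y$ lies in $D^b(\Mod^bR)$ if and only if $\Hom(P_x,Y[i])=0$ for
almost all $(x,i)$. It lies in $D^b(\md R)$ if and only if these spaces are, in
addition, finite dimensional. The $P_x$ may be replaced here by the $L_v$.
Indeed, both families generate $\per R$ and consist, up to shift, of finitely
many $G$-orbits. Now each object of $D(\cG)$ is the sum of its shifted
cohomology objects. Moreover, the minimal injective co-resolution of $M\in\cG$
has terms $\bigoplus_vI_v\otimes\Ext^i(L_v,M)$ for $i=0,1$. This proves (2). The
number of paths from $v$ to $u$ is finite, since $\Hom(I_u,I_v)\cong I_u(v)^*$
and $D^b(\md R)$ is Hom-finite. So $\Delta$ is strongly locally finite.

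For $X,Y\in D^b(\cG)$, adjunction gives
$\Hom(FX,FY)=\Hom(X,\bigoplus_ng^nY)$. As $\cG$ is hereditary and $g\cG=\cG[r]$,
there is no non-zero morphism from $X$ to $\bigoplus_{|n|>N}g^nY$ for large $N$.
So $F$ is a precovering on $D^b(\cG)$, and Proposition \ref{sufficient} applies
to all three categories in (3). The first image contains the simple modules, and
the second contains all semisimple modules. Being triangulated, they equal
$D^b(\md\La)$ and $D^b(\Mod\La)$. The third contains $\La$, and it is closed
under coproducts because $\cG$ is. So it equals $D(\Mod\La)$.
\end{proof}

\begin{Cor}\label{formal}
If an elementary finite dimensional algebra $\La$ has a covering satisfying the
conditions of Theorem \ref{main1}, then $\La$ is derived equivalent to a finite
dimensional graded algebra with radical squared zero, regarded as a dg algebra
with zero differential.
\end{Cor}

\begin{proof}
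Let $L$ be the sum of a set of representatives of the $\rho$-orbits of the
$L_v$. Then $FL$ is a compact generator of $D(\Mod\La)$. Its dg endomorphism
algebra is bigraded, with cohomology $\Hom(L,g^nL[i])$ in bidegree $(n,i)$. Give
this bidegree the weight $nr+i$. The cohomology is spanned by primitive
idempotents of weight $0$ and by arrows of weight $1$. In a bigraded strictly
unital minimal model, the operation $m_j$ has weight $2-j$. So it vanishes on
arrows for every $j\ge2$.
\end{proof}

\section{Auslander-Reiten components}

We remain in the situation of Theorem \ref{main2}, with its equivalent
conditions satisfied. Once the quiver $\Delta$ is available, the method of
\cite[Section 5]{BL2} applies. Let $\mathcal C$ be the connecting component of
$D^b(\rep^-\Delta)$, that is, the one containing the $I_v$. For the notation of
shapes, see \cite[(1.2), (5.5)]{BL2}.

\begin{Theo}\label{AR}
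The Auslander-Reiten components of $D^b(\md\La)$ are the $F(\mathcal K)[s]$,
where $0\le s<r$ and $\mathcal K$ is either $\mathcal C$ or a regular component
of $\rep^-\Delta$. They are pairwise distinct, and
$F(\mathcal K)\cong\mathcal K$. Thus $r$ components have a section
$\Delta^{\rm op}$ and embed in $\Z\Delta^{\rm op}$. Each of the others is a wing
or has shape $\Z\A_\infty$, $\N\A_\infty^+$ or $\N^-\A_\infty^-$.
\end{Theo}

\begin{proof}
The Auslander-Reiten quiver of $D^b(\md\La)$ is the quotient by $G$ of that of
$D^b(\rep^-\Delta)$; see \cite[(4.7)]{BL1}. Since $\Delta$ is infinite, the
components of the latter are the pairwise distinct $\mathcal K[n]$, $n\in\Z$,
and they have the stated shapes; see the duals of
\cite[(4.14), (7.9), (7.10)]{BLP}. The auto-equivalence $\rho$ of $\rep^-\Delta$
preserves $\mathcal C$ and permutes the regular components. So the group
generated by $g=\rho[r]$ acts freely on the set of components, and those with
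$0\le n<r$ represent its orbits.
\end{proof}

\noindent{\sc Example.} Let $\Sigma$ be a finite quiver with at least one arrow
and no oriented cycle, and let $T$ be a basic tilting representation of
$\Sigma$. Consider the trivial extension
\[ \La=\End_\Sigma(T)\ltimes\End_k(T), \]
graded with the second summand in degree one, and let $R$ be the associated
$\Z$-covering. Form $\Delta$ from copies $\Sigma_n$ of $\Sigma$, $n\in\Z$, by
adding one arrow from each vertex of $\Sigma_n$ to each vertex of
$\Sigma_{n+1}$. Let $T_n$ be the copy of $T$ on $\Sigma_n$. Then
$\Ext^1(T_n,T_{n+1})=\End_k(T)$, and there are no other morphisms or extensions
between distinct $T_n$. So the indecomposable summands of the $T_n[n]$ form a
tilting set, which gives an equivariant equivalence
$\per R\simeq D^b(\rep^b\Delta)$. Thus Theorem \ref{main2} applies, with this
quiver $\Delta$ and $r=1$.

In particular, every elementary tilted algebra which is not semisimple occurs as
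the degree zero part of such an algebra $\La$, and there is no bound on the
Loewy length. The section $\Delta^{\rm op}$ of $\mathcal C$ contains an
unoriented triangle, whereas all the components in \cite[Section 5]{BL2} have
bipartite underlying graphs. Hence $\La$ is not derived equivalent to any
ordinary elementary algebra with radical squared zero.

\end{document}
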